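\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{H}}
\newcommand{\VC}{\operatorname{Vol}_{\mathbb{C}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\artanh}{\operatorname{artanh}}

\title[The singular Obata problem]{The singular Obata problem and the complex volume of a hypersurface}
\author{Claude}
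\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extrinsic $Q$-curvature of a hypersurface is defined by the formal solution of the singular
Yamabe problem. We study when the actual solution is smooth across the hypersurface. Gover and
Waldron proposed this global problem, together with singular versions of Obata's theorem. We prove
that the singular Obata theorem is false on the round $S^4$. The counterexample is explicit, and up
to rotation and sign it is the only polynomial one on a sphere of dimension $\ge 3$. In contrast,
the theorem holds near the standard solutions in all dimensions. We also prove that a generic metric
on a closed manifold of dimension $\ge 3$ admits no smooth sign-changing solution. Finally, we show
that the total extrinsic $Q$-curvature is, up to a constant, the imaginary part of a conformally
invariant complex volume, whose critical points are exactly the zero sets of smooth solutions. For
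hypersurfaces of odd dimension, the real part is a Willmore-type energy with an elliptic second
variation at the round sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and formulation of the main results}

Much of the recent conformal geometry of hypersurfaces rests on the singular Yamabe problem. Let
$(X,g)$ be a closed connected Riemannian manifold of dimension $m=n+1\ge 3$. For a function
$\sigma$ on $X$, let
\begin{equation}\label{S}
   S_g(\sigma)=|d\sigma|^2-\frac{2}{m}\,\sigma(\Delta+\J)\sigma ,
\end{equation}
where $\Delta$ is the non-positive Laplacian and $2(m-1)\J=\scal$. Where $\sigma\ne0$, the metric
$\sigma^{-2}g$ has scalar curvature $-m(m-1)S_g(\sigma)$.

Let $M^n\subset X$ be a non-empty closed hypersurface which is the common boundary of two
complementary open sets $X_\pm$. Each of them carries a unique complete metric conformal to $g$ with
scalar curvature $-m(m-1)$ \cite{LN,AM,ACF}. We write both metrics as $\sigma_M^{-2}g$, with
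$\pm\sigma_M>0$ on $X_\pm$. In terms of the signed distance $r$ from $M$, positive on $X_+$, one has
\begin{equation}\label{exp}
   \sigma_M=r+\sigma_{(2)}r^2+\dots+\sigma_{(m)}r^m+r^{m+1}\big(\Lg\log|r|+c_\pm\big)+O(|r|^{m+3/2})
\end{equation}
on $X_\pm$ \cite{Maz,ACF}. The functions $\sigma_{(j)}$ and $\Lg$ on $M$ are locally determined, and
$\Lg$ is a multiple of the singular Yamabe obstruction. The functions $c_\pm$ depend on the global
geometry of $X_\pm$.

The local part of \eqref{exp} is by now well studied. It defines the extrinsic conformal Laplacians
and the extrinsic $Q$-curvatures ${\bf Q}_N$ \cite{GW15,GW17,JO,CMY}. It also defines the singular
Yamabe energy $\E(M)=\int_M V_n\,dvol_h$. Here $h$ is the induced metric and $V_n$ is the coefficient
of $r^{-1}dr\,dvol_h$ in $\sigma_M^{-m}dvol_g$. The energy is conformally invariant and proportional
to $\int_M{\bf Q}_n\,dvol_h$, and its critical points are the hypersurfaces with $\Lg=0$
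\cite{G17,GW17,JO}. For $n=2$ these are the Willmore surfaces. Juhl \cite{J22} has made the whole
structure explicit for $n=4$.

The equation $S_g(\sigma)=1$ also makes sense where $\sigma$ vanishes. We call a smooth solution on
$X$ which has a zero a \emph{global solution}. Since $|d\sigma|=1$ at each zero, the zero set is a
separating hypersurface $M$, and $\sigma=\sigma_M$. Such functions were considered by Gover \cite{Gov}.
Gover and Waldron \cite{GW21} observed that their zero sets are critical for $\E$. They proposed to
study their existence and singular variants of Obata's theorem \cite{Ob}. We consider these problems
in the following form.
\begin{itemize}
\item[(A)] Is $\sigma^{-2}g$ Einstein for every global solution $\sigma$ on the round sphere?
\item[(B)] Does every closed conformal manifold admit a global solution?
\end{itemize}
On $S^m\subset\R^{m+1}$, the global solutions for which $\sigma^{-2}g$ is Einstein form the set
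$$
   \A=\{a\cdot x+b \;:\; |a|^2-b^2=1\}.
$$
We call them \emph{standard}. Their zero sets are the round hyperspheres.

Our first result answers (A) in the negative.

\begin{thm}\label{T1}
On the unit sphere $S^4\subset\R^3\times\R^2$ with coordinates $(y,z)$, the function
\begin{equation}\label{exotic}
   \sigma=\frac{2|y|^2-|z|^2}{2\sqrt2}
\end{equation}
is a global solution which is not standard. Its zero set is
$S^2\big(\sqrt{1/3}\big)\times S^1\big(\sqrt{2/3}\big)$. Up to rotation and sign, it is the only
non-standard solution of $S(\sigma)=1$ on any round sphere $S^m$, $m\ge3$, which is the restriction
of a polynomial.
\end{thm}

In particular, \eqref{exotic} gives the singular Yamabe metric in closed form on both sides of a
closed hypersurface without umbilic points. It is even, so it also defines a global solution on
$\R P^4$.

The answer to (B) is negative as well, on every manifold.

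\begin{thm}\label{T2}
Let $X$ be a closed connected manifold of dimension $m\ge3$. The metrics on $X$ which admit a global
solution form a meagre subset of the space of smooth metrics.
\end{thm}

What survives of Obata's theorem in all dimensions is its local version.

\begin{thm}\label{T3}
For every $m\ge3$, the set $\A$ has a neighborhood in $C^{m+7}(S^m)$ which contains no other
solution of $S(\sigma)=1$.
\end{thm}

No assumption is made on the zero sets in Theorems \ref{T2} and \ref{T3}. Neither result follows from
the condition $\Lg=0$. For odd $n$, the linearization of $\Lg$ at a round hypersphere even vanishes
identically \cite{GW15}. Instead, we study the linearization of $S$ on the whole closed manifold. It
degenerates along $M$, but in Sobolev spaces of high order it has a finite-dimensional kernel and an
infinite-dimensional cokernel.

The last result explains these facts variationally. Let $\V(M)$ be the constant term in the
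expansion of
$$
   \int_{|r|>\varepsilon}\sigma_M^{-m}\,dvol_g,\qquad \varepsilon\to0 .
$$
This is the sum (for odd $n$) or the difference (for even $n$) of the renormalized volumes of the two
sides. We define the \emph{complex volume} of $M$ by
$$
   \VC(M)=\V(M)+i\pi\E(M).
$$
For a global solution it equals $\int_X(\sigma-i0)^{-m}dvol_g$.

\begin{thm}\label{T4}
Let $M$ be as above.
\begin{itemize}
\item[(i)] $\VC(M)$ depends only on $X_+$ and the conformal class of $g$.
\item[(ii)] If $M_t$ is a variation of $M$ with normal velocity $f\partial_r$, then
\begin{equation}\label{first}
   \frac{d}{dt}\Big|_0\VC(M_t)=(n-1)(n+2)\int_M f\,\big(c_--c_++i\pi\Lg\big)\,dvol_h .
\end{equation}
Moreover, $M$ is critical for $\VC$ if and only if it is the zero set of a global solution.
\item[(iii)] Let $n$ be odd and let $M=S^n\subset S^{n+1}$ be an equator. The Hessian of $\V$ at $M$
acts on spherical harmonics of degree $\ell$ by
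$$
   \frac{(n-1)(n+2)\,\Gamma(-\frac n2-1)}{2^{n+1}\,\Gamma(\frac n2+1)}\;
   (\ell-1)\,\ell\,(\ell+1)\cdots(\ell+n).
$$
Hence it is elliptic of order $n+2$, and definite transversally to the orbit of the M\"obius group.
\end{itemize}
\end{thm}

We add some remarks on the relation to earlier work.

The imaginary part of \eqref{first} is due to Graham \cite{G17}; see also \cite{GW17}. The
renormalized volume of a single side is not conformally invariant. In dimension four, Graham and
Gursky \cite{GG} made it invariant for umbilic boundaries by adding a boundary integral. Part (i)
uses the other side instead, and it holds for all hypersurfaces in all dimensions.

The local generalizations of the Willmore energy with an elliptic leading term are defined for even
$n$ \cite{GW15,GR}. Part (iii) shows that $\V$ takes over this role for odd $n$. Unlike the
renormalized area of a minimal filling (see \cite{GR}), it involves no choice of a filling. Its
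two-sided definition resembles that of the universal Liouville action of a Jordan curve \cite{TT}.

The basic estimate (Lemma \ref{apriori}) is an elementary instance of a radial point estimate above
the threshold. The use of such estimates across the boundary of an asymptotically hyperbolic space is
due to Vasy \cite{Vasy}. Our proof is direct and needs no microlocal analysis.

We do not classify the global solutions on spheres. In particular, we do not know whether
non-polynomial counterexamples to (A) exist for $m\ne4$.

The paper is organized as follows. Section \ref{notation} collects identities and known facts.
Theorem \ref{T1} is proved in Section \ref{poly}, except for one algebraic case which is treated in
the Appendix. Section \ref{lin} contains the analysis of the linearized equation. We apply it in
Sections \ref{generic} and \ref{local} to prove Theorems \ref{T2} and \ref{T3}. In Section
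\ref{volume}, we prove Theorem \ref{T4}, calculate the complex volume of \eqref{exotic}, and compare
the result with a formula in \cite{J22}.

\section{Notation and basic identities}\label{notation}

We write $H^s$ for the Sobolev space of order $s$ on $X$, with norm $\|\cdot\|_s$, and
$\|\cdot\|=\|\cdot\|_0$. Constants $C,c>0$ may change from line to line.

The quantity \eqref{S} satisfies $S_{e^{2\varphi}g}(e^\varphi\sigma)=S_g(\sigma)$. It is quadratic in
$\sigma$, and we denote its polarization by $S_g(\sigma,v)$. Let
$$
   D_{g,\sigma}v=-m\,S_g(\sigma,v)=\sigma\Delta v-m(d\sigma,dv)+(\Delta\sigma+2\J\sigma)v .
$$
Then we have the exact identity
\begin{equation}\label{diff}
   S_g(\sigma)-S_g(\tau)=-\frac2m\,D_{g,(\sigma+\tau)/2}(\sigma-\tau).
\end{equation}

Let $F$ and $G$ be homogeneous polynomials on $\R^{m+1}$ of degrees $k$ and $l$. On $S^m$, we have
$\J=m/2$, $(dF,dG)=\nabla F\cdot\nabla G-klFG$ and $\Delta F=\Delta_0F-k(k+m-1)F$, where $\nabla$ and
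$\Delta_0$ are Euclidean. Hence
\begin{equation}\label{hom}
   S(F,G)=\nabla F\cdot\nabla G-\frac1m(F\Delta_0G+G\Delta_0F)+\gamma_{kl}FG
\end{equation}
on $S^m$, with
$$
   \gamma_{kl}=\frac{k(k+m-1)+l(l+m-1)}{m}-kl-1,\qquad
   \gamma_{kk}=-\frac{(k-1)((m-2)k-m)}{m}.
$$
In particular, $S(a\cdot x+b)=|a|^2-b^2$.

The following facts from \cite{ACF,Maz} (see also \cite{G17}) are used only in Section \ref{volume}.
The expansion \eqref{exp} may be differentiated any number of times by $r\partial_r$ and by
tangential vector fields. If $\Lg=0$, then $\sigma_M$ is smooth up to $M$ from each side, and its
Taylor coefficients of order $>m+1$ are determined recursively by $c_\pm$. The recursions are the
same on both sides, because $S$ is even in $\sigma$ and $r$ is the signed distance. Therefore
\begin{equation}\label{smooth}
   \sigma_M\in C^\infty(X)\iff \Lg=0\ \text{ and }\ c_+=c_- .
\end{equation}

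If $\sigma_t$ is a family of solutions for a fixed metric $g$, then $\psi=\partial_t\log|\sigma_t|$
satisfies
\begin{equation}\label{jacobi}
   m\psi=\Delta_{\sigma^{-2}g}\psi=\sigma^m\Div(\sigma^{2-m}\grad\psi)
\end{equation}
on $X\setminus M$. This follows by linearizing $S_{\sigma^{-2}g}$ at the function $1$. The operator
$\Delta_{\sigma^{-2}g}-m$ is an isomorphism between the usual H\"older spaces on $X_\pm$ with weight
$|r|^\delta$, $-1<\delta<m$ \cite{ACF,Maz}. By the implicit function theorem, $\sigma_M$ depends
smoothly on any parameter on which $g$ depends smoothly. Such a parameter enters the derivation of
\eqref{exp} like an additional tangential variable, so \eqref{exp} may be differentiated with respect
to it.

\section{Polynomial solutions and the proof of Theorem \ref{T1}}\label{poly}

Let $m=4$ and $F=2|y|^2-|z|^2$. Then $\gamma_{22}=0$ and $\Delta_0F=8$. By \eqref{hom},
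$$
   S(F)=16|y|^2+4|z|^2-4(2|y|^2-|z|^2)=8(|y|^2+|z|^2)=8 .
$$
Thus \eqref{exotic} is a global solution. Its zero set is given by $|y|^2=1/3$. This is not a round
sphere, so the solution is not standard.

Now let $\sigma=F_0+\dots+F_k$ be any polynomial solution on $S^m$, where $F_j$ is harmonic and
homogeneous of degree $j$, and $F_k\ne0$. If $k\le1$, then $\sigma\in\A$. Assume that $k\ge2$.

If a polynomial vanishes on $S^m$, its part of highest degree is divisible by $|x|^2$. The
polynomial $|x|^2$ is prime and divides no non-zero harmonic polynomial. By \eqref{hom},
$S(\sigma)-1$ is the restriction of a polynomial of degree $\le 2k$ whose part of degree $2k$ is
$\gamma_{kk}F_k^2$. Hence $\gamma_{kk}=0$, that is, $k=m/(m-2)$. This leaves
$$
   (m,k)=(4,2)\quad\text{or}\quad(m,k)=(3,3).
$$

Write $\sigma=\sigma'+\sigma''$, where $\sigma'$ collects the $F_j$ with $j\equiv k \bmod 2$. The
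part of the equation which is odd under $x\mapsto-x$ reads $S(\sigma',\sigma'')=0$. If $\sigma''\ne0$
has degree $l$, the same argument gives $\gamma_{kl}=0$. But $\gamma_{21}=1/2$ for $m=4$, and
$\gamma_{32}=2/3$, $\gamma_{30}=4$ for $m=3$. So $\sigma''=0$. Therefore $\sigma$ is the restriction of
a homogeneous polynomial $F$ of degree $k$, and
\begin{equation}\label{eik}
   |\nabla F|^2-\frac2m F\Delta_0F=|x|^{2k-2}.
\end{equation}

Let $m=4$ and $F=x\cdot Ax$ with a symmetric matrix $A$. Then \eqref{eik} says that
$4A^2-\tr(A)A=1$. The equation $4\lambda^2-\tr(A)\lambda=1$ has roots $a>0>b$ with $4ab=-1$ and
$4(a+b)=\tr A$. If $a$ occurs in $A$ with multiplicity $p$, then $\tr A=pa+(5-p)b$, and hence
$(4-p)a=(1-p)b$. The signs force $p=2$ or $p=3$. For $p=3$ we get $a=1/\sqrt2$ and $b=-1/(2\sqrt2)$,
which is \eqref{exotic}. The case $p=2$ gives its negative.

Let $m=3$. By Lemma \ref{cubic}, $F$ is the product of $|x|^2$ and a linear function. Then $\sigma$
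is linear on $S^3$, which contradicts $k=3$. This proves Theorem \ref{T1}. \qed

\section{The linearized equation}\label{lin}

From now on, we fix the integer $k$ with $2k\in\{m+2,m+3\}$, and we set
$$
   a=2k-m\ge2,\qquad K=m+7\ge 2k+4 .
$$
Let $Zw=(d\sigma,dw)$. Since $\Delta^k(\sigma u)=\sigma\Delta^ku+2kZ\Delta^{k-1}u$ up to terms of order
$\le 2k-2$ in $u$, we have
\begin{equation}\label{comm}
   \Delta^kD_{g,\sigma}v=\sigma\Delta w+aZw+Rv,\qquad w=\Delta^kv .
\end{equation}
Here $R$ is a differential operator of order $\le2k$, whose coefficients involve at most $2k+2$
derivatives of $g$ and $\sigma$.

In the rest of this section, $\sigma_0$ is a global solution for a smooth metric $g_0$.

\begin{lem}\label{apriori}
There is a constant $C$ so that
\begin{equation}\label{est}
   \|v\|_{2k+1}\le C\big(\|D_{g,\sigma}v\|_{2k}+\|v\|_{2k}\big)
\end{equation}
for all $v\in C^K(X)$ and all $(g,\sigma)$ in a $C^K$-neighborhood of $(g_0,\sigma_0)$.
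\end{lem}

\begin{proof}
For any vector field $Y$, partial integration gives
$$
   \int_X\Delta w\cdot Yw=-\int_X(\nabla Y)(dw,dw)+\frac12\int_X\Div(Y)|dw|^2 .
$$
We take $Y=\sigma\grad\sigma$. Then $\nabla Y=d\sigma\otimes d\sigma+O(\sigma)$ and
$\Div Y=|d\sigma|^2+O(\sigma)$. Hence
\begin{equation}\label{square}
   \|\sigma\Delta w+aZw\|^2\ge\|\sigma\Delta w\|^2+a(a-2)\|Zw\|^2
   +a\int_X|d\sigma|^2|dw|^2-C\int_X|\sigma||dw|^2 .
\end{equation}
The second term on the right-hand side is non-negative. Since $d\sigma_0\ne0$ where $\sigma_0=0$, we
have $|d\sigma|^2\ge c-C\sigma^2$, uniformly near $(g_0,\sigma_0)$. Also,
$|\sigma|\le\delta+\sigma^2/\delta$ for all $\delta>0$. Thus the right-hand side of \eqref{square} is
at least
$$
   \|\sigma\Delta w\|^2+c\|dw\|^2-C\|\sigma\,dw\|^2 .
$$
Another partial integration shows that
$$
   \|\sigma\,dw\|^2=-\int_X\sigma^2w\Delta w-2\int_X\sigma w\,Zw
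   \le C\|w\|\big(\|\sigma\Delta w\|+\|dw\|\big).
$$
By absorption, we get $\|dw\|\le C(\|\sigma\Delta w+aZw\|+\|w\|)$. Now \eqref{est} follows from
\eqref{comm} and the elliptic estimate $\|v\|_{2k+1}\le C(\|d\Delta^kv\|+\|v\|_{2k})$.
\end{proof}

Let $D=D_{g_0,\sigma_0}$ and
$$
   \Dom=\{v\in H^{2k+1}:Dv\in H^{2k}\}=\{v\in H^{2k+1}:\sigma_0v\in H^{2k+2}\}.
$$
Let $N\subset\Dom$ be the kernel of $D$. Orthogonality always refers to $L^2$.

\begin{cor}\label{kernel}
The space $N$ has finite dimension, and $\|v\|_{2k+1}\le C\|Dv\|_{2k}$ for all $v\in\Dom$ orthogonal
to $N$.
\end{cor}

\begin{proof}
Let $v\in\Dom$ and let $v_j$ be its mollifications. By Friedrichs' commutator lemma, $v_j\to v$ in
$H^{2k+1}$ and $\sigma_0v_j\to\sigma_0v$ in $H^{2k+2}$. So $Dv_j\to Dv$ in $H^{2k}$, and \eqref{est}
holds for $D$ on $\Dom$. Both assertions now follow from the compactness of $H^{2k+1}\subset H^{2k}$.
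\end{proof}

For a smooth symmetric $2$-tensor $\kappa$, let
$$
   S'(\kappa)=\frac{d}{dt}\Big|_0S_{g_0+t\kappa}(\sigma_0).
$$
The next result says that many variations of the metric cannot be compensated by variations of
$\sigma$.

\begin{lem}\label{coker}
The functions $S'(\kappa)$ span a subspace of infinite dimension in $H^{2k}/D(\Dom)$.
\end{lem}

\begin{proof}
1. We construct concentrated variations. Near a zero $p$ of $\sigma_0$, choose coordinates
$x=(x',y)\in\R^n\times\R$ centered at $p$, with $y=\sigma_0$ and $(g_0)_{ij}(p)=\delta_{ij}$. Fix
$0\ne\beta\in C_c^\infty(\R)$ with Fourier transform $\hat\beta\ge0$. For $\rho\in C_c^\infty(\R^n)$ and
small $\varepsilon>0$, let
$$
   \kappa_\rho^\varepsilon=\rho(x'/\varepsilon)\,\beta(y/\varepsilon)\,(dx_1^2-dx_2^2).
$$
Here we use $n\ge2$. For the Euclidean metric and $\sigma=y$, a tangential trace-free variation
$\kappa$ does not change $|d\sigma|^2$ and $\Delta\sigma$ to first order, and it changes the scalar
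curvature by $\partial^i\partial^j\kappa_{ij}$. By rescaling, it follows that
\begin{equation}\label{model}
   S'(\kappa_\rho^\varepsilon)(\varepsilon x)\longrightarrow
   F_\rho(x)=-\frac{y^2\beta(y)}{m(m-1)}\,(\partial_1^2-\partial_2^2)\rho(x')
\end{equation}
in $C^\infty(\R^m)$ as $\varepsilon\to0$, with supports in a fixed compact set.

2. Assume that the span in question has finite dimension. Choose a finite-dimensional space of
functions $\rho$ of larger dimension, and a sequence $\varepsilon_j\to0$. Then there are unit vectors
$\rho_j$ in this space and $v_j\in\Dom$ orthogonal to $N$ with
$$
   Dv_j=\varepsilon_j^{2k-m/2}\,S'(\kappa_{\rho_j}^{\varepsilon_j}).
$$
We may assume that $\rho_j\to\rho\ne0$. By \eqref{model}, the right-hand sides are bounded in
$H^{2k}$ and tend to zero in $L^2$. By Corollary \ref{kernel}, $v_j$ is bounded in $H^{2k+1}$. Each
weak limit lies in $N$ and is orthogonal to $N$. Hence $v_j\to0$ in $H^{2k}$, and $Rv_j\to0$ in $L^2$.

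Let $w_j=\Delta^kv_j$. The rescaled gradients $\varepsilon_j^{m/2}(\partial w_j)(\varepsilon_jx)$ are
bounded in $L^2$ on balls which exhaust $\R^m$. A subsequence converges weakly to a curl-free field
$G\in L^2(\R^m)$. Rescaling \eqref{comm} in the same way and passing to the limit, we find
\begin{equation}\label{limit}
   y\Div G+aG_y=\Delta_0^kF_\rho
\end{equation}
in the sense of distributions on $\R^m$.

3. We show that \eqref{limit} is impossible. Let $(\xi,\eta)$ be dual to $(x',y)$, and let
$q=|\xi|^2+\eta^2$. We can write $\hat G=i(\xi,\eta)U$ with $q^{1/2}U\in L^2$. Then \eqref{limit}
becomes $-i\partial_\eta(qU)+ia\eta U=(-q)^k\hat F_\rho$. For $\xi\ne0$, multiplication by $q^{-a/2}$
turns this into
$$
   \partial_\eta\big(q^{1-a/2}U\big)=(-1)^k\,i\,q^{m/2}\hat F_\rho .
$$
For almost all $\xi$, the function $q^{1-a/2}U$ is square integrable in $\eta$, because $a\ge1$. Its
derivative is integrable, so it tends to zero as $\eta\to\pm\infty$. Hence
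$\int q^{m/2}\hat F_\rho\,d\eta=0$. But $\hat F_\rho$ is a non-zero multiple of
$(\xi_1^2-\xi_2^2)\hat\rho(\xi)\hat\beta''(\eta)$, and
$$
   \int_\R q^{m/2}\hat\beta''\,d\eta=\int_\R\partial_\eta^2\big(q^{m/2}\big)\hat\beta\,d\eta>0 .
$$
It follows that $\rho=0$, a contradiction.
\end{proof}

\section{Generic metrics. Proof of Theorem \ref{T2}}\label{generic}

Let $(g_0,\sigma_0)$ be as in Section \ref{lin}, and let $\pi$ be the orthogonal projection onto $N$.
By Lemma \ref{coker}, there is a space $\K$ of smooth symmetric $2$-tensors with
$$
   \dim\K=\dim N+1\quad\text{and}\quad S'(\kappa)\notin D(\Dom)\ \text{ for all }0\ne\kappa\in\K .
$$
We fix a norm $|\cdot|$ on $\K$.

\begin{lem}\label{lip}
There are $\delta>0$ and $C$ with the following property. Let $(g,\sigma)$ and $(g',\sigma')$ be within
distance $\delta$ of $(g_0,\sigma_0)$ in $C^K$. If $S_g(\sigma)=S_{g'}(\sigma')=1$ and $g-g'\in\K$, then
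$$
   |g-g'|\le C\|\pi(\sigma-\sigma')\| .
$$
\end{lem}

\begin{proof}
Otherwise there are such pairs $(g_j,\sigma_j)$ and $(g_j',\sigma_j')$, converging to $(g_0,\sigma_0)$
in $C^K$, so that $\kappa_j=g_j-g_j'\ne0$ and $v_j=\sigma_j-\sigma_j'$ satisfy
$\|\pi v_j\|=o(|\kappa_j|)$. By \eqref{diff},
$$
   D_{g_j,(\sigma_j+\sigma_j')/2}\,v_j=\frac m2\big(S_{g_j}(\sigma_j')-S_{g_j'}(\sigma_j')\big)
   =\frac m2S'(\kappa_j)+o(|\kappa_j|)
$$
in $H^{2k}$. Let $t_j=\|v_j\|_{2k}+|\kappa_j|$. By Lemma \ref{apriori}, $v_j/t_j$ is bounded in
$H^{2k+1}$. After passing to a subsequence, $v_j/t_j\to v$ weakly in $H^{2k+1}$ and strongly in
$H^{2k}$, and $\kappa_j/t_j\to\kappa\in\K$. The limits satisfy
$$
   Dv=\frac m2S'(\kappa),\qquad\pi v=0,\qquad\|v\|_{2k}+|\kappa|=1 .
$$
In particular, $v\in\Dom$. The choice of $\K$ implies $\kappa=0$. Then $v\in N$, and so $v=0$. This is
a contradiction.
\end{proof}

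Let $\mathcal Z(g_0,\sigma_0)$ be the set of smooth metrics $g$ with $\|g-g_0\|_{C^K}\le\delta$ for which
$S_g(\sigma)=1$ has a solution with $\|\sigma-\sigma_0\|_{C^{K,1}}\le\delta$. By the Arzel\`a--Ascoli
theorem, this set is closed. By Lemma \ref{lip}, its intersection with any affine space $g+\K$ is the
image of a subset of $N$ under a Lipschitz map. Since $\dim N<\dim\K$, this intersection has measure
zero in $g+\K$. Hence $\mathcal Z(g_0,\sigma_0)$ has empty interior.

Finally, consider the space of all pairs consisting of a smooth metric and a global solution. It is
second countable in the $C^\infty$-topology. Each pair $(g_0,\sigma_0)$ has a neighborhood which
projects into $\mathcal Z(g_0,\sigma_0)$, and countably many of these neighborhoods cover the space.
So the metrics which admit a global solution lie in a countable union of closed sets with empty
interior. \qed

\section{The standard solutions. Proof of Theorem \ref{T3}}\label{local}

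Let $x_0,\dots,x_m$ be the coordinates of $\R^{m+1}$. The M\"obius group acts transitively on $\A$. So
it suffices to work near $\sigma_0=x_0$. In this case,
$$
   Dv=x_0\Delta v-m(dx_0,dv).
$$

\begin{lem}\label{sphere}
The kernel $N$ is spanned by $1,x_1,\dots,x_m$. Thus it is the tangent space of $\A$ at $x_0$.
\end{lem}

\begin{proof}
Let $v$ be a spherical harmonic of degree $\ell$. Then $x_0v=p_++p_-$ with spherical harmonics
$p_\pm$ of degree $\ell\pm1$. The product rule for $\Delta$ gives
$(dx_0,dv)=-\ell p_++(\ell+m-1)p_-$. Hence
$$
   Dv=-\ell(\ell-1)\,p_+-(\ell+m-1)(\ell+m)\,p_- .
$$
The operator $D$ commutes with the rotations which fix $x_0$, so we can separate variables. Fix a
spherical harmonic of degree $j$ in $x_1,\dots,x_m$. Its products with Gegenbauer polynomials in $x_0$
give orthonormal spherical harmonics $e_\ell$, $\ell\ge j$, on $S^m$. They satisfy
$$
   x_0e_\ell=\alpha_\ell e_{\ell+1}+\alpha_{\ell-1}e_{\ell-1},\qquad
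   \alpha_\ell^2=\frac{(\ell-j+1)(\ell+j+m-1)}{(2\ell+m-1)(2\ell+m+1)}=\frac14+O(\ell^{-2}),
$$
where the term with $e_{j-1}$ is absent. The equation $D\big(\sum b_\ell e_\ell\big)=0$ is equivalent to
$b_{j+1}=0$ and
$$
   \ell(\ell-1)\alpha_\ell\,b_\ell+(\ell+m+1)(\ell+m+2)\alpha_{\ell+1}\,b_{\ell+2}=0,\qquad\ell\ge j .
$$
For $j=0$ and $j=1$, only $b_j$ can be non-zero. This gives the functions $1,x_1,\dots,x_m$. If
$j\ge2$ and $b_j\ne0$, then $b_\ell\ne0$ for all $\ell\ge j$ with $\ell\equiv j\bmod2$, and
$$
   |b_{\ell+2}/b_\ell|=1-(2m+4)/\ell+O(\ell^{-2}).
$$
Hence $|b_\ell|\ge c\,\ell^{-m-2}$ for these $\ell$. Since $2k+1\ge m+3$, the series does not lie in
$H^{2k+1}$.
\end{proof}

Assume that a sequence of solutions $\sigma_j\notin\A$ converges to $x_0$ in $C^K$. Let $\tau_j\in\A$
be closest to $\sigma_j$ in $L^2$. Then $\tau_j\to x_0$, and $\sigma_j-\tau_j$ is orthogonal to the
tangent space of $\A$ at $\tau_j$. By \eqref{diff}, the functions
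$v_j=(\sigma_j-\tau_j)/\|\sigma_j-\tau_j\|_{2k}$ satisfy
$$
   D_{g,(\sigma_j+\tau_j)/2}\,v_j=0 .
$$
By Lemma \ref{apriori}, they are bounded in $H^{2k+1}$. A subsequence converges in $H^{2k}$ to some
$v\in N$ with $\|v\|_{2k}=1$. This limit is orthogonal to the tangent space of $\A$ at $x_0$, which
contradicts Lemma \ref{sphere}. \qed

\section{The complex volume. Proof of Theorem \ref{T4}}\label{volume}

We write $\sigma=\sigma_M$.

\begin{proof}[Proof of \textup{(i)}]
Let $s$ be a smooth defining function of $M$ which has the sign of $\sigma$ and satisfies
$\sigma-s=O(|r|^{m+1/2})$. Then $\sigma^{-m}-s^{-m}=O(|r|^{-1/2})$ is integrable. We recall that the
distribution $(s-i0)^{-m}=\lim_{\delta\downarrow0}(s-i\delta)^{-m}$ satisfies
$(us-i0)^{-m}=u^{-m}(s-i0)^{-m}$ for smooth $u>0$. In one variable, it holds
$$
   (r-i0)^{-m}=\operatorname{f.p.}r^{-m}+i\pi\frac{(-1)^{m-1}}{(m-1)!}\,\delta^{(m-1)}(r),
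$$
where the finite part is taken with the symmetric cut-off $|r|>\varepsilon$ \cite{GS}. Taking $u=s/r$
near $M$, we obtain
\begin{equation}\label{invdef}
   \VC(M)=\int_X(s-i0)^{-m}dvol_g+\int_X(\sigma^{-m}-s^{-m})\,dvol_g .
\end{equation}
If $g$ is replaced by $e^{2\varphi}g$, then $\sigma$ becomes $e^\varphi\sigma$, and we can replace $s$ by
$e^\varphi s$. Both terms in \eqref{invdef} are unchanged.
\end{proof}

The same argument shows that any smooth defining function of $M$, positive on $X_+$, can be used in
place of $r$ to calculate $\V$ and $\E$.

\begin{proof}[Proof of \textup{(ii)}]
Let $\Phi_t$ be the flow of a vector field $W$ with $W|_M=f\partial_r$, let $M_t=\Phi_t(M)$, and let
$\sigma_t=\sigma_{M_t}$. The densities $\mu_t=\Phi_t^*(\sigma_t^{-m}dvol_g)$ are all singular along the
fixed hypersurface $M$. Let $\psi=\partial_t|_0\log|\sigma_t|$ on $X\setminus M$. By \eqref{jacobi},
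$$
   \partial_t|_0\,\mu_t=\big(\Div(\sigma^{-m}W)-m\psi\sigma^{-m}\big)dvol_g=\Div(Y)\,dvol_g,
   \qquad Y=\sigma^{-m}W-\sigma^{2-m}\grad\psi .
$$
Let $\phi(r)$ be the flux of $Y$ through the level set of $r$, in the direction of $\partial_r$. Then
$\partial_t|_0\,\mu_t$, integrated over the level sets, equals $\phi'(r)dr$. Its integral over
$\{|r|>\varepsilon\}$ is $\phi(-\varepsilon)-\phi(\varepsilon)$.

We calculate $\phi$ modulo Laurent polynomials in $r$, which are the same on both sides, and modulo
terms which tend to zero. We denote this equivalence by $\equiv$. Let $\Theta=\Lg\log|r|+c_\pm$. By
\eqref{exp},
\begin{equation}\label{v1}
   \sigma^{-m}(W,\partial_r)\equiv-mf\Theta .
\end{equation}
Next, we have
$$
   \psi=\partial_t|_0\log|\Phi_t^*\sigma_t|-W(\log|\sigma|).
$$
The function $\Phi_t^*\sigma_t$ is the solution for $M$ and the metric $\Phi_t^*g$. So the first term is
the sum of a smooth function and $O(|r|^{m-1/2})$. Moreover,
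$\log|\sigma|=\log|r|+(\text{smooth})+r^m\Theta+O(|r|^{m+1/2})$. Hence
$$
   \psi=-\frac fr+(\text{smooth})-mfr^{m-1}\Theta+O(|r|^{m-1/2}).
$$
Finally, $\sigma^{2-m}=r^{2-m}(1+r\cdot\text{smooth})+(2-m)r^2\Theta+O(|r|^{5/2})$. It follows that
\begin{equation}\label{v2}
   \sigma^{2-m}\partial_r\psi\equiv\big((2-m)-m(m-1)\big)f\Theta=(2-m^2)f\Theta .
\end{equation}
Subtracting \eqref{v2} from \eqref{v1}, and using $m^2-m-2=(n-1)(n+2)$, we get
$$
   \phi(r)\equiv(n-1)(n+2)\int_Mf\,(\Lg\log|r|+c_\pm)\,dvol_h .
$$
A Laurent polynomial contributes neither to the constant term of
$\phi(-\varepsilon)-\phi(\varepsilon)$ nor to the coefficient of $r^{-1}$ in $\phi'$. These two numbers
are the derivatives of $\V(M_t)$ and $\E(M_t)$ at $t=0$. This proves \eqref{first}. The last assertion
follows from \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Here $m$ is even and $\sigma=\sin r$. By \eqref{first}, the second variation of $\V$ is
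$$
   (n-1)(n+2)\int_Mf\,(\dot c_--\dot c_+)\,dvol_h ,
$$
where the dot denotes $\partial_t|_0$. Since $\sigma$ is smooth, $\dot c_+-\dot c_-$ is the jump of the
coefficient of $r^{m+1}$ in $\dot\sigma=\sigma\psi$. By reflection in $M$, the function $\dot\sigma$ is
even in $r$.

On the hyperbolic space $X_+$, the function $\psi$ solves \eqref{jacobi} and has the leading term
$-f/r$. In terms of the geodesic defining function $\varrho=2\tan(r/2)$, we therefore have
$$
   \psi=-\big(\varrho^{-1}F+\varrho^mG\big),\qquad F|_M=f,\qquad G|_M=\mathcal S(m)f .
$$
Here $F$ and $G$ are even in $\varrho$, and $\mathcal S(\lambda)$ is the scattering operator \cite{GZ}.
Thus $\dot\sigma$ is the sum of a smooth even function and $-|r|^{m+1}\mathcal S(m)f+O(|r|^{m+2})$.
Since $m+1$ is odd, we get $\dot c_--\dot c_+=2\mathcal S(m)f$. On spherical harmonics of degree $\ell$,
the scattering operator of hyperbolic space acts by
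$$
   2^{n-2\lambda}\,\frac{\Gamma(\frac n2-\lambda)}{\Gamma(\lambda-\frac n2)}\,
   \frac{\Gamma(\ell+\lambda)}{\Gamma(\ell+n-\lambda)}
$$
(see, for instance, \cite{J09}). Setting $\lambda=n+1$ gives the stated eigenvalues. They vanish
exactly for $\ell=0,1$, and these harmonics span the tangent space of the M\"obius orbit. For
$\ell\ge2$, they all have the same sign.
\end{proof}

\begin{ex}
We calculate the complex volume of the zero set $M$ of \eqref{exotic}. Let $t=|y|^2$. Then
$\sigma=\frac{3}{2\sqrt2}(t-\frac13)$, and the volume form of $S^4$ projects to $4\pi^2\sqrt t\,dt$. For
$0<b<1$, let
$$
   I(b)=\int_0^1\frac{\sqrt t\,dt}{t-b-i0}=2-2\sqrt b\,\artanh\sqrt b+i\pi\sqrt b .
$$
Then
$$
   \VC(M)=4\pi^2\cdot\frac{64}{81}\cdot\frac{I'''(1/3)}{6}
   =\frac{16\pi^2}{3\sqrt3}\Big(i\pi-\log(2+\sqrt3)\Big).
$$
The imaginary part can be checked independently. For $n=3$ and a conformally flat background, the
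formula for $V_3$ in \cite{J22} gives $\E(M)=-\frac23\int_M\tr(\mathring L^3)\,dvol_h$, where
$\mathring L$ is the trace-free second fundamental form. The principal curvatures of $M$ are
$\sqrt2,\sqrt2,-1/\sqrt2$. So $\tr(\mathring L^3)=-3/\sqrt2$, and the volume of $M$ is
$8\sqrt2\pi^2/(3\sqrt3)$. This again yields $\E(M)=16\pi^2/(3\sqrt3)$.
\end{ex}

\section{Appendix}

We supply the algebraic fact which was used in Section \ref{poly}.

\begin{lem}\label{cubic}
Let $F$ be a real cubic form on $\R^4$ with $|\nabla F|^2-\frac23F\Delta_0F=|x|^4$. Then $F=x_0|x|^2$
after a rotation.
\end{lem}

\begin{proof}
We choose coordinates $(x_0,x')$ so that $F|_{S^3}$ has its maximum $a>0$ at $(1,0)$. After a rotation
of $x'$, we have
$$
   F=ax_0^3+x_0Q(x')+P(x'),\qquad Q=b_1x_1^2+b_2x_2^2+b_3x_3^2,
$$
with a cubic form $P$. Let $\tau=4a+\frac43(b_1+b_2+b_3)$, so that
$\frac23\Delta_0F=\tau x_0+\frac23\Delta_0P$. Comparing the coefficients of $x_0^4,\dots,x_0^0$ gives
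\begin{gather*}
   9a^2-a\tau=1,\qquad\Delta_0P=0,\qquad4b_i^2+(6a-\tau)b_i=2,\\
   2\nabla Q\cdot\nabla P=\tau P,\qquad Q^2+|\nabla P|^2=|x'|^4 .
\end{gather*}
Hence $\tau=9a-1/a$ and $b_1+b_2+b_3=\frac34(5a-1/a)$. Each $b_i$ is one of two numbers $\beta,\beta'$
with
$$
   \beta+\beta'=\tfrac14(3a-1/a),\qquad\beta\beta'=-\tfrac12 .
$$

If all $b_i$ are equal to $b$, then $4b=5a-1/a$. The quadratic equation for $b$ becomes $ab=1$. So
$a=b=1$. The last equation of the system gives $P=0$, and $F=x_0|x|^2$.

Otherwise, we may assume that $b_1=b_2=\beta$ and $b_3=\beta'$. Then
$$
   \beta=3a-\frac1{2a},\qquad\beta'=-\frac14\Big(9a-\frac1a\Big)=-\frac\tau4 .
$$
Now $\beta\beta'=-\frac12$ gives $54a^4-19a^2+1=0$. The discriminant is $145$, so $a^2$ is irrational.
Hence $\beta/\beta'=-(12a^2-2)/(9a^2-1)$ is irrational as well. If a monomial $x_ix_jx_l$ occurs in
$P$, then $2\nabla Q\cdot\nabla P=\tau P$ implies $b_i+b_j+b_l+\beta'=0$. This is a non-trivial
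rational relation between $\beta$ and $\beta'$. Thus $P=0$. But then $Q^2=|x'|^4$, which forces
$\beta=\beta'$. So this case does not occur.
\end{proof}

\begin{thebibliography}{CMY21}

\bibitem[ACF92]{ACF}
L.~Andersson, P.~Chru\'sciel and H.~Friedrich, On the regularity of solutions to the Yamabe equation
and the existence of smooth hyperboloidal initial data for Einstein's field equations,
{\em Comm. Math. Phys.} {\bf 149} (1992), 587--612.

\bibitem[AM88]{AM}
P.~Aviles and R.~McOwen, Complete conformal metrics with negative scalar curvature in compact
Riemannian manifolds, {\em Duke Math. J.} {\bf 56} (1988), 395--398.

\bibitem[CMY21]{CMY}
S.-Y.~A.~Chang, S.~McKeown and P.~Yang, Scattering on singular Yamabe spaces.
\url{arXiv:2109.02014}

\bibitem[GS64]{GS}
I.~M.~Gelfand and G.~E.~Shilov, {\em Generalized Functions}, Vol.~1, Academic Press, 1964.

\bibitem[G10]{Gov}
A.~R.~Gover, Almost Einstein and Poincar\'e--Einstein manifolds in Riemannian signature,
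{\em J. Geom. Phys.} {\bf 60} (2010), 182--204.

\bibitem[GW15]{GW15}
A.~R.~Gover and A.~Waldron, Conformal hypersurface geometry via a boundary
Loewner--Nirenberg--Yamabe problem, {\em Comm. Anal. Geom.} {\bf 29} (2021), 779--836.
\url{arXiv:1506.02723}

\bibitem[GW17]{GW17}
A.~R.~Gover and A.~Waldron, Renormalized volume, {\em Comm. Math. Phys.} {\bf 354} (2017),
1205--1244.

\bibitem[GW21]{GW21}
A.~R.~Gover and A.~Waldron, Singular Yamabe and Obata problems, in {\em Differential Geometry in the
Large}, London Math. Soc. Lecture Note Ser. {\bf 463}, Cambridge University Press, 2021.

\bibitem[G17]{G17}
C.~R.~Graham, Volume renormalization for singular Yamabe metrics, {\em Proc. Amer. Math. Soc.}
{\bf 145} (2017), 1781--1792.

\bibitem[GG19]{GG}
C.~R.~Graham and M.~Gursky, Chern--Gauss--Bonnet formula for singular Yamabe metrics in dimension
four. \url{arXiv:1902.01562}

\bibitem[GR20]{GR}
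C.~R.~Graham and N.~Reichert, Higher-dimensional Willmore energies via minimal submanifold
asymptotics, {\em Asian J. Math.} {\bf 24} (2020), 571--610.

\bibitem[GZ03]{GZ}
C.~R.~Graham and M.~Zworski, Scattering matrix in conformal geometry, {\em Invent. Math.} {\bf 152}
(2003), 89--118.

\bibitem[J09]{J09}
A.~Juhl, {\em Families of Conformally Covariant Differential Operators, $Q$-Curvature and
Holography}, Progress in Mathematics {\bf 275}, Birkh\"auser, 2009.

\bibitem[J22]{J22}
A.~Juhl, Extrinsic Paneitz operators and $Q$-curvatures for hypersurfaces, arXiv preprint,
October 2022.

\bibitem[JO22]{JO}
A.~Juhl and B.~{\O}rsted, Residue families, singular Yamabe problems and extrinsic conformal
Laplacians, {\em Adv. Math.} {\bf 409} (2022), 108634.

\bibitem[LN74]{LN}
C.~Loewner and L.~Nirenberg, Partial differential equations invariant under conformal or projective
transformations, in {\em Contributions to Analysis}, Academic Press, 1974, 245--272.

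\bibitem[M91]{Maz}
R.~Mazzeo, Regularity for the singular Yamabe problem, {\em Indiana Univ. Math. J.} {\bf 40} (1991),
1277--1299.

\bibitem[O71]{Ob}
M.~Obata, The conjectures on conformal transformations of Riemannian manifolds,
{\em J. Differential Geom.} {\bf 6} (1971), 247--258.

\bibitem[TT06]{TT}
L.~Takhtajan and L.-P.~Teo, Weil--Petersson metric on the universal Teichm\"uller space,
{\em Mem. Amer. Math. Soc.} {\bf 183} (2006), no.~861.

\bibitem[V13]{Vasy}
A.~Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces,
{\em Invent. Math.} {\bf 194} (2013), 381--513.

\end{thebibliography}
\end{document}
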